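\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{{\bf R}}
\newcommand{\lam}{\lambda}
\newcommand{\cL}{\mathcal{L}}
\begin{document}

\title[Asymptotic self-similarity of global solutions]{Asymptotic self-similarity of arbitrary global solutions with self-similar tails for the semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider nonnegative global solutions of $\partial_t w = \Delta w + w^p$ in $\R^N$, $N \geq 3$, whose initial data satisfy $|x|^{2/(p-1)}w_0(x) \to \ell \geq 0$ as $|x| \to \infty$. For every $p > (N+2)/N$ other than the Sobolev exponent, we prove that each such solution converges, after rescaling, to a single radial forward self-similar solution. No smallness, symmetry or ordering of the data is assumed. The limit is regular and the convergence is uniform, with one exception, which does occur: the limit may be the singular stationary solution when $p$ is supercritical and $\ell$ is its coefficient. We also obtain results for the Sobolev exponent and for anisotropic tails, and we determine the limits of subthreshold solutions.
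\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the large time behavior of solutions of
\begin{equation}
	\partial_t w = \Delta w + w^p, \quad x \in \R^N, \ t > 0, \qquad w(\cdot, 0) = w_0,
	\label{eq1.1}
\end{equation}
where $N \geq 3$, $p > (N+2)/N$, and $w_0 \not\equiv 0$ is bounded, continuous and nonnegative. We call a classical solution global if it is bounded on $\R^N \times [0, T]$ for every $T > 0$. Put
$$
	m = \frac{2}{p-1} \quad \mbox{and} \quad p_S = \frac{N+2}{N-2}.
$$
The scaling $w \mapsto \lam^m w(\lam x, \lam^2 t)$ preserves the equation. Its fixed points are the forward self-similar solutions $t^{-m/2}u(x/\sqrt{t})$, whose profiles solve
\begin{equation}
	\cL u + u^p = 0, \quad \mbox{where} \quad \cL = \Delta + \frac{1}{2}y\cdot\nabla + \frac{m}{2}.
	\label{eq1.2}
\end{equation}
For $\ell \geq 0$, let $S_{\ell}$ be the set of nonnegative radial solutions $u \in C^2(\R^N)$ of (\ref{eq1.2}) such that $|y|^m u(y) \to \ell$ as $|y| \to \infty$. The study of these sets goes back to Haraux and Weissler \cite{HW}. The number $\ell^* = \sup\{\ell : S_{\ell} \neq \emptyset\}$ is positive and finite, and $S_{\ell}$ may have many elements; see \cite{Na06}.

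Away from the origin, the self-similar solution given by $u \in S_{\ell}$ has the initial value $\ell|x|^{-m}$. This leads to a basic question. Suppose that the solution of (\ref{eq1.1}) is global and that
\begin{equation}
	\lim_{|x| \to \infty}|x|^m w_0(x) = \ell.
	\label{eq1.3}
\end{equation}
Must it become self-similar as $t \to \infty$?

Affirmative answers are known under additional restrictions. Kavian \cite{Kav} and Kawanago \cite{Kaw} treated $p < p_S$ and data with Gaussian decay, for which the rescaled problem has a finite energy; see also Pol\'a\v{c}ik and Quittner \cite{PQ}. For $\ell > 0$, small data were treated by Cazenave and Weissler \cite{CW}. Data subject to suitable pointwise bounds, which permit comparison with special solutions, were treated by Fila, Winkler and Yanagida \cite{FWY} and by Naito \cite{Na12, Na20}. When $p > p_S$, even the boundedness of global solutions is a delicate matter. Decay estimates for radial solutions are due to Quittner \cite{Q08, Q17}. Without symmetry, Souplet \cite{So} proved that $t^{m/2}\|w(\cdot, t)\|_{\infty} \to 0$ if $w_0 + |x||\nabla w_0| = o(|x|^{-m})$. To our knowledge, no corresponding result has been available for general data with $\ell > 0$.

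One obstacle is that (\ref{eq1.2}) also has singular profiles, that is, positive radial solutions in $\R^N\setminus\{0\}$ which tend to $\infty$ at the origin. For $p > N/(N-2)$ an example is
$$
	U_L(y) = L|y|^{-m}, \quad \mbox{where} \quad L^{p-1} = m(N-2-m).
$$
Quittner \cite{Q18} proved that there is no other singular profile if $p > p_S$. Recently Naito \cite{Na26} constructed infinitely many for $N/(N-2) \leq p \leq p_S$ and described their behavior at the origin. A priori, any of these, or a nonradial profile, could be the limit of a rescaled global solution. Our main result answers the question for all $p \neq p_S$.

\begin{theorem}
\label{thm1.1}
Let $p > (N+2)/N$ and $p \neq p_S$. Assume that $w_0$ satisfies $(\ref{eq1.3})$ with some $\ell \geq 0$ and that the solution $w$ of $(\ref{eq1.1})$ is global. Then one of the following holds.
\begin{itemize}
\item[{\rm (i)}] There exists $u \in S_{\ell}$ such that
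\begin{equation}
	\lim_{t \to \infty}\,\sup_{y \in \R^N}(1+|y|)^m\left|t^{m/2}w(\sqrt{t}\,y, t) - u(y)\right| = 0.
	\label{eq1.4}
\end{equation}
\item[{\rm (ii)}] One has $p > p_S$ and $\ell = L$, and $u = U_L$ satisfies
\begin{equation}
	\lim_{t \to \infty}\,\sup_{|y| \geq \vep}|y|^m\left|t^{m/2}w(\sqrt{t}\,y, t) - u(y)\right| = 0
	\quad \mbox{for every} \ \vep > 0.
	\label{eq1.5}
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
(i) In case (i), $t^{m/2}\|w(\cdot, t)\|_{\infty}$ has a finite limit. Hence, for $p > p_S$ and data satisfying (\ref{eq1.3}), grow-up, convergence to a positive steady state and slow decay are possible only when $\ell = L$. For $\ell = 0$ and nonnegative data, the theorem removes the assumption on $\nabla w_0$ from the result of \cite{So}.

(ii) Case (ii) occurs for every $p > p_S$, as the positive radial steady states show. For large $N$ and $p$ it also contains unbounded solutions \cite{PY}.

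(iii) For $p < p_S$, no singular profile is the limit of a global solution satisfying (\ref{eq1.3}).
\end{remark}

For $p = p_S$, uniform convergence can fail because a bubble may concentrate at $y = 0$. We refer to \cite{FK, DMW} for $\ell = 0$, and to Hisa, Takahashi and Zhanpeisov \cite{HTZ} for $N = 6$ and small $\ell > 0$. Under a stronger condition on the tail, we show that there is still a limit away from the origin, and that it is never one of the singular profiles of \cite{Na26}.

\begin{theorem}
\label{thm1.2}
Let $p = p_S$. Assume that
\begin{equation}
	w_0(x) = \ell|x|^{-m} + o(|x|^{-m-1}) \quad \mbox{as} \ |x| \to \infty
	\label{eq1.6}
\end{equation}
with some $\ell > 0$, and that $w$ is global. Then $(\ref{eq1.5})$ holds for some $u \in S_{\ell}$.
\end{theorem}

If the tail depends on the direction, all limits are still self-similar.

\begin{theorem}
\label{thm1.3}
Let $p > (N+2)/N$ and $p \neq p_S$. Assume that
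\begin{equation}
	w_0(x) = a(x/|x|)|x|^{-m} + O(|x|^{-m-\delta}) \quad \mbox{as} \ |x| \to \infty,
	\label{eq1.7}
\end{equation}
where $0 \leq a \in C^2(S^{N-1})$ and $0 < \delta \leq 1$, and that $w$ is global. Then every sequence $t_n \to \infty$ has a subsequence along which $t_n^{m/2}w(\sqrt{t_n}\,\cdot, t_n) \to u$ in $L^2_{\rm loc}(\R^N)$. Here $u \in H^1_{\rm loc}\cap L^{p+1}_{\rm loc}$ is a weak solution of $(\ref{eq1.2})$ in $\R^N$, and $|y|^m u(y) - a(y/|y|) \to 0$ as $|y| \to \infty$. If $p < p_S$, then $u$ is a classical solution and the convergence is uniform.
\end{theorem}

\begin{remark}
We do not know whether (\ref{eq1.6}) can be weakened to (\ref{eq1.3}) in Theorem \ref{thm1.2}, or whether the limit in Theorem \ref{thm1.3} is always independent of the sequence.
\end{remark}

We next ask which profile is selected. Let $\varphi \in C(\R^N)$ be nonnegative with $|x|^m\varphi(x) \to 1$ as $|x| \to \infty$. Denote by $w^{\alpha}$ the solution with $w_0 = \alpha\varphi$, and put $\alpha^* = \sup\{\alpha > 0 : w^{\alpha} \mbox{ is global}\}$. An element of $S_{\ell}$ is called minimal if it lies below every element of $S_{\ell}$. The following is a counterpart, for self-similar tails, of the threshold theorem in \cite{Kaw}.

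\begin{corollary}
\label{cor1.4}
Let $p > (N+2)/N$ and $p \neq p_S$. Then $0 < \alpha^* \leq \ell^*$, and the following hold.
\begin{itemize}
\item[{\rm (i)}] If $0 < \alpha < \alpha^*$, then $w^{\alpha}$ satisfies $(\ref{eq1.4})$ with the minimal element of $S_{\alpha}$.
\item[{\rm (ii)}] If $p < p_S$, then $w^{\alpha^*}$ is global. Whenever $w^{\alpha^*}$ is global and $\alpha^* < \ell^*$, its limit profile is not the minimal element of $S_{\alpha^*}$.
\end{itemize}
\end{corollary}

The proofs have two main steps. The first is a reflection argument. Such arguments are classical for compactly supported data \cite{AC} and for bounded solutions \cite{Po}. Here the reflected data are ordered only up to a small error, and no bound on the rescaled solution is available to limit the growth of that error. We use the strict monotonicity of $\ell|x|^{-m}$ to keep the error out of the region where the solution may be large. This gives asymptotic symmetry and confines all concentration to $y = 0$. The second step is to construct an approximate Lyapunov functional, since the natural energy is infinite. For this we adapt the idea of a relative entropy for expanders of the mean curvature flow \cite{BW, DS}, and combine it with an argument on critical values which is familiar for asymptotically autonomous gradient systems \cite{Ben}.

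Section 2 collects preliminary results. In Section 3 we bound the rescaled solution outside a large ball, and in Section 4 we prove its asymptotic symmetry. The functional is constructed in Section 5. The theorems are proved in Section 6 and the corollary in Section 7.


\section{Preliminary results}

In Sections 2--6, $w$ is a global solution satisfying the hypotheses of one of Theorems \ref{thm1.1}--\ref{thm1.3}. In the first two cases we set $a \equiv \ell$ and $\delta = 1$. We write $h(x) = a(x/|x|)|x|^{-m}$, $r = |y|$ and $B_R = \{|y| < R\}$. Constants may depend on $w$ unless stated otherwise. Define
$$
	v(y, s) = t^{m/2}w(\sqrt{t}\,y, t) \quad \mbox{with} \ s = \log t.
$$
Then $v(\cdot, 0) = w(\cdot, 1) > 0$ and
\begin{equation}
	v_s = \cL v + v^p \quad \mbox{for} \ y \in \R^N, \ s \geq 0.
	\label{eq2.1}
\end{equation}

\begin{lemma}
\label{lem2.1}
{\rm (i)} For each $T > 0$, one has $w \leq C_T(1+|x|)^{-m}$ on $\R^N\times[0, T]$. The function $w(\cdot, 1)$ satisfies whichever of $(\ref{eq1.3})$, $(\ref{eq1.6})$, $(\ref{eq1.7})$ is assumed for $w_0$. Under $(\ref{eq1.6})$, one also has $\nabla(w(\cdot, 1) - h) = o(|x|^{-m-1})$.

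{\rm (ii)} The mean value of $w(\cdot, t)$ over any ball of radius $R$ is at most $C_0R^{-m}$, where $C_0 = C_0(N, p)$.
\end{lemma}

\begin{proof}
(i) The first bound follows from $w \leq e^{Ct}e^{t\Delta}w_0$ on $[0, T]$. Let $\tilde{h} \in C^2(\R^N)$ agree with $h$ for $|x| \geq 1$. Then
$$
	w(\cdot, 1) - \tilde{h} = e^{\Delta}(w_0 - \tilde{h}) + \int_0^1 e^{(1-t)\Delta}\bigl(\Delta\tilde{h} + w(\cdot, t)^p\bigr)dt.
$$
Since $mp = m+2$, the integral and its gradient are $O(|x|^{-m-2})$. The operators $e^{\Delta}$ and $\nabla e^{\Delta}$ preserve algebraic decay rates, so the remaining assertions follow.

(ii) By Jensen's inequality, $g(\tau) = [e^{(R^2-\tau)\Delta}w(\cdot, t+\tau)](x)$ satisfies $g' \geq g^p$ on $(0, R^2)$. Hence $g(0) \leq ((p-1)R^2)^{-m/2}$, which gives (ii).
\end{proof}

The next lemma is a form of the energy estimates of Giga and Kohn \cite{GK} and of the resulting $\vep$-regularity property (cf.\ \cite{CDZ, So}). For $t_0 > 0$ and $\lam > 0$, put
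$$
	I(x_0, t_0, \lam) = \lam^{2m+2-N}\int_{\R^N}\left(|\nabla w|^2 + \lam^{-2}w^2\right)(x, t_0)\,e^{-|x-x_0|/\lam}dx.
$$

\begin{lemma}
\label{lem2.2}
Assume that $I(x_0, t_0, \lam) \leq \theta$.

{\rm (i)} If $|x_1-x_0| \leq \lam$, $\lam^2/2 \leq t_1-t_0 \leq \lam^2$ and $0 < \sigma \leq \lam/4$, then
$$
	\int_{t_1-\sigma^2}^{t_1}\int_{|x-x_1| < \sigma}\left(|\nabla w|^2 + w^{p+1}\right)dxdt
	\leq C(N, p)\left(\theta + \theta^{2/(p+1)}\right)\sigma^{N-2m}.
$$

{\rm (ii)} Let $\vep > 0$. If $\theta \leq \theta_0(N, p, \vep)$, then $w(x_0, t_0+\lam^2) \leq \vep\lam^{-m}$.
\end{lemma}

\begin{proof}
(i) Put $T = t_1 + \sigma^2$ and $W(\eta, \tau) = (T-t)^{m/2}w(x_1 + \sqrt{T-t}\,\eta, t)$ with $\tau = -\log(T-t)$. Let $d\gamma = e^{-|\eta|^2/4}d\eta$. As in \cite{GK}, the energy
$$
	E(\tau) = \int\left(\frac{1}{2}|\nabla W|^2 + \frac{m}{4}W^2 - \frac{W^{p+1}}{p+1}\right)d\gamma
$$
satisfies $E' = -\int W_{\tau}^2\,d\gamma$ and
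\begin{equation}
	\frac{1}{2}\frac{d}{d\tau}\int W^2d\gamma = -2E + \frac{p-1}{p+1}\int W^{p+1}d\gamma.
	\label{eq2.2}
\end{equation}
We have $E \leq C\theta$ at $t = t_0$, and hence at all later times. Since $W$ exists for all large $\tau$, (\ref{eq2.2}) and Jensen's inequality force $\int W^2d\gamma \leq C\theta^{2/(p+1)}$ for $t \geq t_0$. Integrating (\ref{eq2.2}) over the interval where $\sigma^2 \leq T-t \leq 2\sigma^2$, we obtain the bound for $w^{p+1}$. The bound for $|\nabla w|^2$ then follows from $E \leq C\theta$.

(ii) By scaling and translation, let $\lam = 1$, $x_0 = 0$ and $t_0 = 0$. Suppose that $w(0, 1) > \vep$. Put $\zeta = 1/4 - \max\{|x|, \sqrt{1-t}\}$ for $t \leq 1$, and let $(x_1, t_1)$ maximize $\zeta^m w$ on $\{\zeta \geq 0\}$. Then
$$
	\sigma = \frac{1}{8}\left(\frac{\vep}{w(x_1, t_1)}\right)^{1/m} \leq \frac{1}{2}\zeta(x_1, t_1).
$$
Thus $\sigma^m w \leq 4^{-m}\vep$ on the cylinder in (i), while $\sigma^m w(x_1, t_1) = 8^{-m}\vep$. By interior H\"older estimates, the integral of $w^{p+1}$ over this cylinder is at least $c(N, p, \vep)\sigma^{N-2m}$. This contradicts (i) when $\theta$ is small.
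\end{proof}

\begin{lemma}
\label{lem2.3}
For each $\ell \geq 0$, the set $S_{\ell}$ is at most countable.
\end{lemma}

\begin{proof}
The set $S_0$ contains at most one positive function; see \cite{Ya, DH} for $p < p_S$ and \cite{HW} for $p \geq p_S$. Let $\ell > 0$. The function $\phi = e^{\Delta}|\cdot|^{-m}$ is a positive radial solution of $\cL\phi = 0$ with $r^m\phi \to 1$. Put $\rho_1 = r^{N-1}e^{r^2/4}$. A positive radial function $u = k\phi$ is a regular solution of (\ref{eq1.2}) if and only if
\begin{equation}
	k + \mathcal{T}(k^p) = \beta, \quad \mbox{where} \quad
	\mathcal{T}g(r) = \int_0^r\frac{1}{(\rho_1\phi^2)(\sigma)}\int_0^{\sigma}\rho_1\phi^{p+1}g\,d\tau d\sigma
	\label{eq2.3}
\end{equation}
and $\beta = k(0)$. In particular, $k$ is decreasing. Since $\phi^{p-1} = O(r^{-2})$, we have
$$
	|\mathcal{T}g(r)| \leq C\int_0^r(1+\sigma)^{-3}\max_{[0, \sigma]}|g|\,d\sigma.
$$
Hence, for $b \in X = C([0, \infty])$, the $n$th power of the operator $g \mapsto \mathcal{T}(bg)$ on $X$ has norm at most $C^n/n!$. The linearization of (\ref{eq2.3}) is therefore invertible.

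Let $J$ be the set of $\beta$ for which the solution $k_{\beta}$ has a positive infimum. The map $k \mapsto k^p$ is analytic near each positive element of $X$. By the analytic implicit function theorem, $J$ is open and $\beta \mapsto k_{\beta}(\infty)$ is analytic on $J$. Suppose that this function equals $\ell$ on a whole component of $J$, with left endpoint $\beta_1$. Then $k_{\beta} \geq \ell$ on this component, so $k_{\beta_1} \geq \ell$ by continuous dependence. This gives $\beta_1 \in J$, which is impossible. Thus $\{\beta \in J : k_{\beta}(\infty) = \ell\}$ is discrete in $J$.
\end{proof}


\section{Bounds of the solutions in the exterior region}

The aim of this section is the following estimate. Put $\nu = N-2-2m$, so that $\nu > 0$ if and only if $p > p_S$.

\begin{proposition}
\label{prp3.1}
{\rm (i)} There exist $K \geq 1$ and $C > 0$ such that
\begin{equation}
	v(y, s) \leq C|y|^{-m} \quad \mbox{for} \ |y| \geq K, \ s \geq 0.
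	\label{eq3.1}
\end{equation}
If $p < p_S$, then $v$ is also bounded on $\R^N\times[0, \infty)$.

{\rm (ii)} Let $p > p_S$. For each $\sigma_0 > 0$ there exists $C > 0$ such that
\begin{equation}
	\int_s^{s+1}\int_{B_{\sigma}}\left(|\nabla v|^2 + v^{p+1}\right) \leq C\sigma^{\nu}
	\quad \mbox{for} \ 0 < \sigma \leq \sigma_0, \ s \geq 6.
	\label{eq3.2}
\end{equation}
\end{proposition}

We prepare two lemmas. Direct computation gives, for $r \geq 1$,
\begin{equation}
\begin{gathered}
	\cL r^{-k} = \frac{m-k}{2}r^{-k} + O(r^{-k-2}), \qquad \cL h = O(r^{-m-2}), \\
	\cL e^{-r} \leq \frac{2+m-r}{2}e^{-r}, \qquad
	\cL e^{-r^2/5} \leq \left(\frac{m}{2} - \frac{r^2}{25}\right)e^{-r^2/5}.
\end{gathered}
	\label{eq3.3}
\end{equation}

\begin{lemma}
\label{lem3.2}
For $B \geq 1$ there exist $K_0$ and $A_1$ with the following property. If $K \geq K_0$ and $v \leq B$ on $\partial B_K\times[0, s_1]$, then $v \leq A_1r^{-m}$ for $r \geq 2K$ and $0 \leq s \leq s_1$.
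\end{lemma}

\begin{proof}
Let $A = \sup r^mv(y, 0)$. Put $g_1 = Be^{K-r}$ and $g_2 = A(r^{-m} + r^{-m-1})$. By (\ref{eq3.3}), $\cL g_i + (2g_i)^p \leq 0$ for $r \geq K$ and $i = 1, 2$ when $K$ is large. Hence $g_1 + g_2$ is a supersolution of (\ref{eq2.1}) there, and comparison gives $v \leq g_1 + g_2$. It remains to note that $g_1 \leq Be^{-r/2}$ for $r \geq 2K$.
\end{proof}

For $\lam > 0$ and a unit vector $e$, put
$$
	w_{\lam}(x, t) = \lam^m w(\lam x, 1+\lam^2t), \quad \xi = x\cdot e - 1, \quad
	H = \{\xi > 0\}, \quad x^* = x - 2\xi e,
$$
and define $d(x, t) = w_{\lam}(x^*, t) - w_{\lam}(x, t)$ for $x \in H$. The point of the next lemma is that no bound is assumed on $(H\cap B_M)\times[\tau_0, \tau_1]$.

\begin{lemma}
\label{lem3.3}
Assume $(\ref{eq1.3})$ with $\ell > 0$. Let $B > 0$, $M > 1$ and $\tau_0 > 0$. Under $(\ref{eq1.6})$, the value $\tau_0 = 0$ is also allowed. Then there exists $\lam_0$ such that the following holds for all $\lam \geq \lam_0$, all $e$ and all $\tau_1 \in [\tau_0, M]$. If
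$$
	w_{\lam} \leq B \quad \mbox{on} \quad \{(x, t) \in H\times[0, \tau_1] : t < \tau_0 \ \mbox{ or } \ |x| \geq M\},
$$
then $d \geq 0$ on $(H\cap B_M)\times[\tau_0, \tau_1]$.
\end{lemma}

\begin{proof}
All terms $o(1)$ below refer to $\lam \to \infty$ and are uniform in $x$ and $e$. Since $w(\cdot, 1)$ is positive and satisfies (\ref{eq1.3}), we have $w_{\lam}(x, 0) \geq \ell\max\{|x|, 1/2\}^{-m} - o(1)$ in $\R^N$ and $w_{\lam}(x, 0) \leq \ell|x|^{-m} + o(1)$ in $H$. Hence
\begin{equation}
	d(\cdot, 0) \geq \ell q - \eta b \quad \mbox{in} \ H, \quad \mbox{where} \quad
	q(x) = \max\{|x^*|, 1/2\}^{-m} - |x|^{-m},
	\label{eq3.4}
\end{equation}
$b \equiv 1$ and $0 < \eta = o(1)$. Under (\ref{eq1.6}), we may take $b = \xi$ instead. This is clear where $\xi \geq 1/2$. Where $\xi < 1/2$, it follows by integrating the gradient estimate of Lemma \ref{lem2.1} (i) along the segment from $x$ to $x^*$.

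Let $P_t$ be the Dirichlet heat semigroup of $H$. Then $P_t1 \leq \xi/\sqrt{\pi t}$ and $P_t\xi = \xi$, so $P_tb \leq C\xi$ for $t \geq \tau_0$. The function $q$ is bounded and positive in $H$. Its odd extension is smooth near $\partial H$, and $e\cdot\nabla q > 0$ on $\partial H$. By the strong maximum principle and Hopf's lemma, there is $c_0 = c_0(M) > 0$ such that
\begin{equation}
	P_tq \geq c_0\xi \quad \mbox{on} \ (H\cap B_M)\times[0, M].
	\label{eq3.5}
\end{equation}

The function $d$ vanishes on $\partial H$ and solves $d_t = \Delta d + cd$, where $c \geq 0$. Moreover, $c \leq pw_{\lam}^{p-1}$ wherever $d < 0$. Let $\tau_*$ be the largest number in $[\tau_0, \tau_1]$ such that $w_{\lam} \leq B$ at all points of $H\times[0, \tau_*)$ where $d < 0$. Put $C_1 = pB^{p-1}$ and $d_- = \max\{-d, 0\}$. For $t \leq \tau_*$, Duhamel's formula yields
$$
	d(t) \geq \ell P_tq - \eta P_tb - C_1\int_0^tP_{t-\tau}d_-(\tau)d\tau.
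$$
Dropping the first term and iterating, we get $d_-(t) \leq \eta e^{C_1t}P_tb$. Substituting this back gives
\begin{equation}
	d(t) \geq \ell P_tq - \eta e^{C_1t}P_tb \quad \mbox{for} \ 0 \leq t \leq \tau_*.
	\label{eq3.6}
\end{equation}
By (\ref{eq3.5}), if $\lam$ is large, then $d \geq \ell c_0\xi/2$ on $(H\cap B_M)\times[\tau_0, \tau_*]$. The quotient $d/\xi$ extends continuously to $\partial H$. Thus $d$ stays positive in $H\cap B_M$ for some time after $\tau_*$. The definition of $\tau_*$ now shows that $\tau_* = \tau_1$.
\end{proof}

We shall use the following elementary fact. If $|x'| < |x|$, then $x'$ and the origin lie on the same side of the hyperplane bisecting the segment from $x'$ to $x$. The distance $\lam$ of this hyperplane from the origin satisfies
\begin{equation}
	\frac{|x|-|x'|}{2} \leq \lam = \frac{|x|^2-|x'|^2}{2|x-x'|} \leq \frac{|x|+|x'|}{2}.
	\label{eq3.7}
\end{equation}

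\begin{proof}[Proof of Proposition \ref{prp3.1}]
Let $p < p_S$. By Quittner's Liouville theorem \cite{Q21} and \cite{PQS}, every nonnegative global solution satisfies
\begin{equation}
	w(x, t) \leq C(N, p)\,t^{-m/2}.
	\label{eq3.8}
\end{equation}
Thus $v$ is bounded, and Lemma \ref{lem3.2} gives (\ref{eq3.1}).

Let $p \geq p_S$. For large $K$, put
$$
	s_1 = \sup\{s \geq 0 : v < 1 \ \mbox{on} \ \partial B_K\times[0, s]\} \quad \mbox{and} \quad t_1 = e^{s_1}.
$$
Lemma \ref{lem2.1} (i) gives $s_1 > 6$. By Lemma \ref{lem3.2},
\begin{equation}
	v \leq A_1r^{-m} \quad \mbox{for} \ r \geq 2K, \ 0 \leq s \leq s_1.
	\label{eq3.9}
\end{equation}
For (i) it suffices to show that $s_1 = \infty$ when $K$ is large. Until $K$ is fixed, all constants are independent of $K$.

\smallskip
{\it The case $p = p_S$.} Suppose that $s_1 < \infty$. Let $|x| = K\sqrt{t_1}$ and $|x'| \leq |x|/2$. The number $\lam$ in (\ref{eq3.7}) satisfies $\lam \geq |x|/4 \geq K/4$. By (\ref{eq3.9}), for large $K$ we may apply Lemma \ref{lem3.3} with $B = A_1$, $M = 8$, $\tau_0 = 0$ and $\tau_1 = (t_1-1)/\lam^2$. We obtain $w(x, t_1) \leq w(x', t_1)$. Averaging in $x'$ and using Lemma \ref{lem2.1} (ii), we find that $v(\cdot, s_1) \leq C_0(K/2)^{-m} < 1$ on $\partial B_K$. This contradicts the definition of $s_1$.

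\smallskip
{\it The case $p > p_S$.} By (\ref{eq3.9}) and interior estimates for $w$,
\begin{equation}
	v + |\nabla v| + |\nabla^2v| \leq CK^{-m} \quad \mbox{for} \ r \geq 3K, \ 1 \leq s \leq s_1.
	\label{eq3.10}
\end{equation}
Put $\Omega(t) = B_{3K\sqrt{t}}$ and
$$
	E_0(t) = \int_{\Omega(t)}\left(\frac{1}{2}|\nabla w|^2 - \frac{w^{p+1}}{p+1}\right)dx.
$$
Estimating the boundary terms by (\ref{eq3.10}), we obtain, for $1 \leq \log t < s_1$,
$$
	E_0' \leq CK^Nt^{\nu/2-1} \quad \mbox{and} \quad
	\frac{1}{2}\frac{d}{dt}\int_{\Omega(t)}w^2 \geq -2E_0 + \frac{p-1}{p+1}\int_{\Omega(t)}w^{p+1} - CK^Nt^{\nu/2}.
$$
We have $E_0 \leq CK^N$ when $\log t = 1$. Since $\nu > 0$, the first inequality gives $E_0 \leq CK^Nt^{\nu/2}$. By the second inequality and Young's inequality, $\mu(s) = K^{-N}\int_{B_{3K}}v^2$ satisfies
$$
	\mu' \geq cK^{-N}\int_{B_{3K}}v^{p+1} - C \geq c'\mu^{(p+1)/2} - C \quad \mbox{for} \ 1 \leq s < s_1.
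$$
Hence $\mu \leq C$ for $1 \leq s \leq s_1-1$, since otherwise $\mu$ would blow up within unit time. Integrating the inequality for $\mu'$ and using the bound for $E_0$ again, we get
\begin{equation}
	\int_s^{s+1}\int_{B_{3K}}\left(|\nabla v|^2 + v^2 + v^{p+1}\right) \leq CK^N
	\quad \mbox{for} \ 1 \leq s \leq s_1-2.
	\label{eq3.11}
\end{equation}

Let $s_2 \in [6, s_1]$ be finite. By (\ref{eq3.11}) there is $s_0 \in [s_2-5, s_2-4]$ at which $\int_{B_{3K}}(|\nabla v|^2 + v^2) \leq CK^N$. Put $t_0 = e^{s_0}$, $t_2 = e^{s_2}$ and $\lam^2 = t_2-t_0$. These three numbers are comparable, and $3K\sqrt{t_0} \leq K\sqrt{t_2}/2$. Together with (\ref{eq3.10}), this gives
\begin{equation}
	I(x_0, t_0, \lam) \leq CK^N\exp\left(-\Bigl(\frac{|x_0|}{\sqrt{t_2}} - \frac{K}{2}\Bigr)_+\right) + CK^{-2m}
	\quad \mbox{for} \ x_0 \in \R^N.
	\label{eq3.12}
\end{equation}
If $s_1 < \infty$, take $s_2 = s_1$ and $|x_0| = K\sqrt{t_1}$. The right-hand side of (\ref{eq3.12}) tends to $0$ as $K \to \infty$. For large $K$, Lemma \ref{lem2.2} (ii) then gives $v(\cdot, s_1) \leq 1/2$ on $\partial B_K$, a contradiction. Thus we can fix $K$ so that $s_1 = \infty$, and (i) follows.

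Finally, (\ref{eq3.12}) with $x_0 = 0$ and Lemma \ref{lem2.2} (i) show that
$$
	\int_{t_2-\sigma^2}^{t_2}\int_{B_{\sigma}}\left(|\nabla w|^2 + w^{p+1}\right) \leq C\sigma^{\nu+2}
	\quad \mbox{for} \ \log t_2 \geq 6, \ 0 < \sigma \leq \sqrt{t_2}/8.
$$
Rescaling and adding $O(\sigma^{-2})$ such inequalities, we obtain (\ref{eq3.2}) for small $\sigma$. For the remaining $\sigma$ it follows from (\ref{eq3.10}) and (\ref{eq3.11}).
\end{proof}


\section{Asymptotic symmetry of the solutions}

We now show that, for isotropic tails, the rescaled solution can concentrate only at the origin.

\begin{proposition}
\label{prp4.1}
Assume $(\ref{eq1.3})$, and assume that $\ell > 0$ or $p < p_S$. Then $v$ is bounded on $\{|y| \geq \vep\}\times[0, \infty)$ for each $\vep > 0$. Every limit of $v(\cdot, s)$ in $C_{\rm loc}(\R^N\setminus\{0\})$ along a sequence $s \to \infty$ is radial and nonincreasing in $r$.
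\end{proposition}

\begin{proof}
Fix $\vep \in (0, 1)$. We claim that, as $s \to \infty$,
\begin{equation}
	v(y, s) \leq v(y', s) + o(1) \quad \mbox{uniformly for} \ |y'| + \vep \leq |y| \leq 1/\vep.
	\label{eq4.1}
\end{equation}
Let $t = e^s \geq 2$, and apply (\ref{eq3.7}) to $x = \sqrt{t}\,y$ and $x' = \sqrt{t}\,y'$. Then
$$
	\frac{\vep\sqrt{t}}{2} \leq \lam \leq \frac{\sqrt{t}}{\vep}, \quad
	\frac{|x|}{\lam} \leq \frac{2}{\vep^2} \quad \mbox{and} \quad
	\frac{\vep^2}{2} \leq \tau_1 = \frac{t-1}{\lam^2} \leq \frac{4}{\vep^2}.
$$
By (\ref{eq3.1}), we have $w_{\lam}(\cdot, \tau) \leq C$ in the part of $H$ outside the ball of radius $K(\tau + \lam^{-2})^{1/2}$ centered at $0$. If $\ell > 0$ and $t$ is large, Lemma \ref{lem3.3} therefore applies with
$$
	B = C, \quad M = 4K/\vep^2 \quad \mbox{and} \quad \tau_0 = \min\{\vep^2, K^{-2}\}/2.
$$
This gives (\ref{eq4.1}) without the error term. If $\ell = 0$ and $p < p_S$, then $w_{\lam} \leq C$ on all of $H\times[0, \infty)$ by Proposition \ref{prp3.1} (i). The derivation of (\ref{eq3.4}) and (\ref{eq3.6}) then applies with $\ell = 0$, $b \equiv 1$ and $\tau_* = \tau_1$, and gives (\ref{eq4.1}) again.

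Averaging (\ref{eq4.1}) over $|y'| \leq |y|/2$ and using Lemma \ref{lem2.1} (ii), we obtain $v(y, s) \leq C_0(|y|/2)^{-m} + o(1)$ for $2\vep \leq |y| \leq 1/\vep$. With (\ref{eq3.1}), this proves the boundedness. By (\ref{eq4.1}), each limit $u$ satisfies $u(y) \leq u(y')$ whenever $0 < |y'| < |y|$. Being continuous, $u$ is radial and nonincreasing.
\end{proof}


\section{An approximate Lyapunov functional}

Equation (\ref{eq2.1}) is formally a gradient flow with the weight $\rho(y) = e^{|y|^2/4}$, but the energy of $v$ diverges. We measure the energy relative to a profile which solves (\ref{eq1.2}) near infinity, and we cut it off at a slowly increasing radius.

\begin{lemma}
\label{lem5.1}
There exists a nonnegative $\psi \in C^2(\R^N)$ which vanishes in $B_1$ and satisfies $\cL\psi + \psi^p = 0$ and $|\psi - h| \leq r^{-m-1}$ for all large $r$.
\end{lemma}

\begin{proof}
If $a \equiv 0$, we take $\psi \equiv 0$. In general, (\ref{eq3.3}) shows that, outside a large ball, $h + r^{-m-1}$ is a supersolution of $\cL u + (u_+)^p = 0$, while $h - r^{-m-1}$ and $0$ are subsolutions. Monotone iteration from the supersolution on expanding annuli gives, in the limit, an exterior solution between $(h - r^{-m-1})_+$ and $h + r^{-m-1}$. We multiply it by a cut-off function which equals $1$ near infinity.
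\end{proof}

Define
$$
	Q(v) = \frac{1}{2}|\nabla(v-\psi)|^2 - \frac{m}{4}(v-\psi)^2 - \frac{v^{p+1}-\psi^{p+1}}{p+1} - (v-\psi)\cL\psi.
$$

\begin{proposition}
\label{prp5.2}
There exist $K_1 > 0$ and a function $R(s) \to \infty$ such that, for large $s$,
\begin{equation}
	|Q(v)|\rho \leq Ce^{-r^2/12} \quad \mbox{for} \ K_1 \leq r \leq R(s),
	\label{eq5.1}
\end{equation}
and the functions $F(s) = \int_{B_{R(s)}}Q(v)\rho\,dy$ and $D(s) = \int_{B_{R(s)}}v_s^2\rho\,dy$ satisfy
\begin{equation}
	F'(s) = -D(s) + O\bigl(e^{-R(s)^2/13}\bigr).
	\label{eq5.2}
\end{equation}
Under $(\ref{eq1.6})$ or $(\ref{eq1.7})$ one can take $R(s) = \sqrt{\delta s}$, so that the error in $(\ref{eq5.2})$ is integrable.
\end{proposition}

The proof rests on the following estimate for $z = v - \psi$.

\begin{lemma}
\label{lem5.3}
There exist $K_1 > 0$ and a nonincreasing function $\omega(s) \to 0$ such that, for $r \geq K_1$ and $s \geq 1$,
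\begin{gather}
	|z| \leq Ce^{-r^2/5} + \omega(s)r^{-m}, \label{eq5.3} \\
	|z| + |\nabla z| + r^{-1}|z_s| \leq C\bigl(e^{-(r-1)^2/5} + \omega(s-1)\bigr). \label{eq5.4}
\end{gather}
Under $(\ref{eq1.6})$ or $(\ref{eq1.7})$ one can take $\omega(s) = Ce^{-\delta s/4}$.
\end{lemma}

\begin{proof}
Let $K$ be large. By (\ref{eq3.1}) and Lemma \ref{lem5.1}, we have $z_s = \cL z + cz$ with $0 \leq c \leq Cr^{-2}$ for $r \geq K$. By (\ref{eq3.3}), the three functions
$$
	e^{-r^2/5}, \quad r^{-m} + r^{-m-1} \quad \mbox{and} \quad e^{-\delta s/4}r^{-m-\delta}
$$
are supersolutions of this linear equation there. For each $\eta > 0$, Lemma \ref{lem2.1} (i) gives $|z(y, 0)| \leq \eta r^{-m} + C_{\eta}r^{-m-\delta}$ for $r \geq K$. Under (\ref{eq1.6}) or (\ref{eq1.7}) this also holds with $\eta = 0$. Since $z$ is bounded on $\partial B_K\times[0, \infty)$, comparison yields (\ref{eq5.3}) for $r \geq K$ and $s \geq 0$, with
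$$
	\omega(s) = \inf_{\eta}\bigl(2\eta + C_{\eta}e^{-\delta s/4}\bigr).
$$

Let $r = |y| \geq K_1 = K+1$ and $s \geq 1$. On the cylinder $|x-y| < 1$, $1/2 \leq t \leq 1$, the function $Z(x, t) = t^{-m/2}z(x/\sqrt{t}, s + \log t)$ is the difference of two uniformly bounded solutions of the equation in (\ref{eq1.1}). It therefore solves a linear heat equation whose potential is uniformly bounded and, in the interior, uniformly H\"older continuous. By (\ref{eq5.3}), $|Z|$ is bounded by the right-hand side of (\ref{eq5.4}). Since
$$
	z_s(y, s) = \left(Z_t + \frac{1}{2}y\cdot\nabla Z + \frac{m}{2}Z\right)(y, 1),
$$
the interior Schauder estimates give (\ref{eq5.4}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp5.2}]
Choose a $C^1$ function $R(s) \to \infty$ such that $0 \leq R' \leq 1$ and $\omega(s-1) \leq e^{-R(s)^2/5}$ for large $s$. If $\omega(s) = Ce^{-\delta s/4}$, then $R(s) = \sqrt{\delta s}$ has these properties. By (\ref{eq5.4}),
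\begin{equation}
	|z| + |\nabla z| + |z_s| \leq Ce^{-r^2/6} \quad \mbox{for} \ K_1 \leq r \leq R(s).
	\label{eq5.5}
\end{equation}
In this region $\cL\psi = -\psi^p$, so Taylor's formula gives $|Q(v)| \leq C(|\nabla z|^2 + z^2)$. This proves (\ref{eq5.1}). Next, $\rho^{-1}{\rm div}(\rho\nabla z) + (m/2)z = \cL z$ and $z_s = v_s = \cL z + \cL\psi + v^p$. Integration by parts gives
$$
	F'(s) = -D(s) + \int_{\partial B_{R(s)}}\bigl(z_s\,\partial_rz + R'Q(v)\bigr)\rho\,dS.
$$
By (\ref{eq5.1}) and (\ref{eq5.5}), the last term is $O(R^{N-1}e^{-R^2/12})$. This proves (\ref{eq5.2}).
\end{proof}


\section{Convergence of the solutions: Proofs of Theorems \ref{thm1.1}--\ref{thm1.3}}

For large $s$, put $f(s) = \int_s^{s+1}F(\tau)d\tau$. By (\ref{eq5.2}),
\begin{equation}
	f'(s) = -\int_s^{s+1}D(\tau)d\tau + o(1) \quad \mbox{as} \ s \to \infty.
	\label{eq6.1}
\end{equation}
If $p \neq p_S$, then $f$ is bounded. This follows from (\ref{eq5.1}) together with (\ref{eq3.2}) when $p > p_S$, and together with the boundedness of $v$ and $\nabla v$ when $p < p_S$.

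\begin{lemma}
\label{lem6.1}
Assume the hypotheses of Proposition $\ref{prp4.1}$. Let $s_n \to \infty$ and $\int_{s_n}^{s_n+1}D \to 0$. Then, along a subsequence, $v(\cdot, s_n+\tau) \to u$ in $C^2_{\rm loc}(\R^N\setminus\{0\})$ uniformly for $0 \leq \tau \leq 1$. The limit satisfies $r^mu \to \ell$ as $r \to \infty$, and either $u \in S_{\ell}$ or $u$ is a singular profile. If $p \neq p_S$, then $f(s_n) \to \int_{\R^N}Q(u)\rho\,dy$ along this subsequence.
\end{lemma}

\begin{proof}
By Proposition \ref{prp4.1} and parabolic estimates, a subsequence converges to a solution of (\ref{eq2.1}) on $(\R^N\setminus\{0\})\times[0, 1]$. The assumption on $D$ shows that the limit $u$ is independent of $\tau$. It is radial and nonincreasing, and $r^mu \to \ell$ by (\ref{eq5.3}). If $u$ is bounded, the origin is a removable singularity and $u \in S_{\ell}$. Otherwise $u$ is a singular profile.

Let $p \neq p_S$. The contribution of $B_{\sigma}$ to $f(s_n)$ tends to $0$ with $\sigma$, uniformly in $n$, by Proposition \ref{prp3.1}. The same holds for the contribution of $\{r > 1/\sigma\}$ by (\ref{eq5.1}). On the remaining annulus the integrand converges uniformly.
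\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
In Steps 1 and 2 we assume that $\ell > 0$ or $p < p_S$.

\smallskip
{\it Step 1. Convergence away from the origin.}
Put $\Sigma = S_{\ell}\cup\{U_L\}$ if $p > p_S$ and $\ell = L$, and $\Sigma = S_{\ell}$ otherwise. This set is at most countable by Lemma \ref{lem2.3}. Every limit in Lemma \ref{lem6.1} belongs to $\Sigma$. Indeed, $v$ is bounded if $p < p_S$, and $U_L$ is the only singular profile if $p > p_S$ \cite{Q18}.

Suppose that $\liminf_{s \to \infty}f < c < \limsup_{s \to \infty}f$. Then there is a sequence $s_n \to \infty$ with $f(s_n) = c$ and $f'(s_n) \geq 0$. By (\ref{eq6.1}), $\int_{s_n}^{s_n+1}D \to 0$. Lemma \ref{lem6.1} gives $c = \int Q(u)\rho$ for some $u \in \Sigma$. This cannot hold for all $c$ in an interval, so $f$ has a finite limit. By (\ref{eq6.1}) again,
$$
	\frac{1}{2}\int_{s+1/2}^{s+3/2}D \leq f(s) - f(s+1) + o(1) \to 0 \quad \mbox{as} \ s \to \infty.
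$$
Hence Lemma \ref{lem6.1} applies to every sequence $s_n \to \infty$, and the set of limit points of $v(\cdot, s)$ in $C_{\rm loc}(\R^N\setminus\{0\})$ lies in $\Sigma$. This set is nonempty and connected, since the orbit is continuous and precompact. A connected metric space which is at most countable has only one point. Thus $v(\cdot, s)$ converges to some $u \in \Sigma$. By (\ref{eq5.3}),
$$
	|v - u| \leq Ce^{-r^2/5} + \omega(s)r^{-m} \quad \mbox{for} \ r \geq K_1,
$$
and (\ref{eq1.5}) follows. If $u = U_L$, we are in case (ii).

\smallskip
{\it Step 2. Convergence near the origin.}
Let $u \in S_{\ell}$. By parabolic estimates, (\ref{eq1.4}) follows once $v$ is bounded on $B_1\times[0, \infty)$. This is known if $p < p_S$, so let $p > p_S$. Take any $t_n \to \infty$, and put
$$
	w_n(x, t) = t_n^{m/2}w(\sqrt{t_n}\,x, t_nt) \quad \mbox{and} \quad w_*(x, t) = t^{-m/2}u(x/\sqrt{t}).
$$
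For $1/2 \leq t \leq 1$ and $|x| \geq 1$, the functions $w_n$ and $\nabla w_n$ are uniformly bounded and converge locally uniformly to $w_*$ and $\nabla w_*$. By Step 1 and (\ref{eq3.2}), we also have $w_n \to w_*$ in $L^2(1/2, 1; H^1(B_1))$.

Denote by $I_n$ and $I_*$ the quantity $I$ for $w_n$ and $w_*$. Since $w_*$ and $\nabla w_*$ are bounded for $1/2 \leq t \leq 1$, we have $I_*(x_0, 1-\lam^2, \lam) \leq C\lam^{2m}$ for $\lam \leq 1/2$. Fix $\lam_* \leq 1/2$ with $C\lam_*^{2m} < \theta_0(N, p, 1)$. Choose $\lam_n \in [\lam_*/2, \lam_*]$ such that $(w_n - w_*)(\cdot, 1-\lam_n^2) \to 0$ in $H^1(B_1)$. For large $n$ we then have
$$
	I_n(x_0, 1-\lam_n^2, \lam_n) \leq \theta_0(N, p, 1) \quad \mbox{for} \ |x_0| \leq 1.
$$
Lemma \ref{lem2.2} (ii) gives $v(\cdot, \log t_n) = w_n(\cdot, 1) \leq (\lam_*/2)^{-m}$ in $B_1$. As the sequence was arbitrary, $v$ is bounded.

\smallskip
{\it Step 3. The case $\ell = 0$ and $p > p_S$.}
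Here $\psi \equiv 0$ and $z = v$. Let $0 < \beta < 1/8$ and let $t$ be large. By (\ref{eq3.2}), there is $t_0 \in [\beta t, 3\beta t]$ such that $v(\cdot, \log t_0)$ is bounded in $H^1(B_{K_1})$ independently of $\beta$ and $t$. Put $\lam^2 = t - t_0$. Using (\ref{eq5.4}), we obtain, for all $x_0 \in \R^N$,
\begin{align*}
	I(x_0, t_0, \lam) &\leq C\beta^{\nu/2}\int_{\R^N}\left(|\nabla v|^2 + v^2\right)(y, \log t_0)\,e^{-|\sqrt{t_0}\,y - x_0|/\lam}dy \\
	&\leq C\beta^{\nu/2}\left(1 + \beta^{-N/2}\omega(\log t_0 - 1)^2\right).
\end{align*}
The right-hand side is as small as we wish if we first take $\beta$ small and then $t$ large. By Lemma \ref{lem2.2} (ii), $\|v(\cdot, s)\|_{\infty} \to 0$. Together with (\ref{eq5.3}), this gives (\ref{eq1.4}) with $u \equiv 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
The error in (\ref{eq5.2}) is integrable. Hence, for a fixed large $s_0$, the function $F(s) + \int_{s_0}^sD$ has a finite limit. In particular, $F$ is bounded above. Recall that $\psi = 0$ in $B_1$. By Proposition \ref{prp4.1} and (\ref{eq5.1}),
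$$
	F(s) = \int_{B_1}\left(\frac{1}{2}|\nabla v|^2 - \frac{m}{4}v^2 - \frac{v^{p+1}}{p+1}\right)\rho\,dy + O(1).
$$
Multiplying (\ref{eq2.1}) by $v\rho$ and integrating over $B_1$, we obtain
\begin{equation}
	\frac{1}{2}\frac{d}{ds}\int_{B_1}v^2\rho = -2F(s) + \frac{p-1}{p+1}\int_{B_1}v^{p+1}\rho + O(1).
	\label{eq6.2}
\end{equation}
Since $v$ is global and $F$ is bounded above, Jensen's inequality shows that $\int_{B_1}v^2\rho$ is bounded. Integration of (\ref{eq6.2}) over $[s, s+1]$ now gives
$$
	f(s) \geq -C \quad \mbox{and} \quad \int_s^{s+1}\int_{B_1}v^{p+1} \leq C.
$$
The first bound implies $\int_{s_0}^{\infty}D < \infty$, so Lemma \ref{lem6.1} applies to every sequence $s_n \to \infty$. By the second bound and Fatou's lemma, each limit belongs to $L^{p+1}(B_1)$.

By \cite[Theorem 1.2]{Na26}, every singular profile $u$ for $p = p_S$ satisfies $\liminf_{r \to 0}r^mu > 0$. Since $m(p+1) = N$, it is not in $L^{p+1}(B_1)$. Hence all limits belong to $S_{\ell}$. The connectedness argument in Step 1 above completes the proof.
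\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
The function $f$ is bounded and the error in (\ref{eq5.2}) is integrable. Hence $D$ is integrable near infinity. Let $s_n = \log t_n$. By Proposition \ref{prp3.1} and Chebyshev's inequality, we can choose $s_n' \in [s_n, s_n+1]$ such that $D(s_n') \to 0$ and $v(\cdot, s_n')$ is bounded in $H^1_{\rm loc}\cap L^{p+1}_{\rm loc}$. A subsequence converges to some $u$, weakly in these spaces and strongly in $L^2_{\rm loc}\cap L^p_{\rm loc}$. Passing to the limit in (\ref{eq2.1}), we see that $u$ is a weak solution of (\ref{eq1.2}). For each fixed $\sigma > 0$ and large $n$,
$$
	\|v(\cdot, s_n) - v(\cdot, s_n')\|_{L^2(B_{\sigma})}^2 \leq \int_{s_n}^{s_n+1}D \to 0.
$$
Thus $v(\cdot, s_n) \to u$ in $L^2_{\rm loc}$. The behavior of $u$ at infinity follows from (\ref{eq5.3}) and Lemma \ref{lem5.1}. If $p < p_S$, then $v \leq C(1+r)^{-m}$, and parabolic estimates give the last assertion.
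\end{proof}


\section{Selection of the profile: Proof of Corollary \ref{cor1.4}}

We use repeatedly that $\theta w$ is a supersolution if $w$ is a nonnegative solution and $0 < \theta < 1$.

\begin{proof}[Proof of Corollary \ref{cor1.4}]
Fix $\ell > 0$ and $u \in S_{\ell}$. For small $\alpha$ we have $\alpha\varphi \leq u$, and then $w^{\alpha} \leq (t+1)^{-m/2}u(x/\sqrt{t+1})$. Hence $\alpha^* > 0$.

(i) Let $\alpha < \beta < \alpha^*$, with $\beta \neq L$ if $p > p_S$, and put $\theta = \alpha/\beta$. Then $w^{\alpha} \leq \theta w^{\beta}$. Let $u$ and $u_1$ be the limit profiles of $w^{\alpha}$ and $w^{\beta}$ given by Theorem \ref{thm1.1}. We have $u_1 \in S_{\beta}$ and $u \leq \theta u_1$. Thus $u$ is bounded, $u \in S_{\alpha}$, and (\ref{eq1.4}) holds. In particular $\alpha \leq \ell^*$, and so $\alpha^* \leq \ell^*$.

Let $u_2 \in S_{\alpha}$, and put $\cL_u = \cL + pu^{p-1}$. By convexity,
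$$
	\cL_u(u - u_2) \geq 0 \quad \mbox{and} \quad \cL_u(u_1 - u) < 0.
$$
The quotient $(u-u_2)/(u_1-u)$ tends to $0$ at infinity. Suppose that it has a positive maximum $\kappa$. Then $g = u - u_2 - \kappa(u_1-u)$ attains the maximum value $0$ and satisfies $\cL_ug > 0$, which is impossible. Hence $u \leq u_2$, and $u$ is minimal.

(ii) If $p < p_S$, the bound (\ref{eq3.8}) holds for all $\alpha < \alpha^*$. By continuous dependence it holds for $w^{\alpha^*}$ on its interval of existence, so $w^{\alpha^*}$ is global.

Now let $\alpha^* < \ell^*$, and suppose that $w^{\alpha^*}$ is global with the minimal element $u$ of $S_{\alpha^*}$ as its limit profile. Choose $\ell > \alpha^*$ and $u_1 \in S_{\ell}$, and put $\theta = \alpha^*/\ell$. The solution with initial value $\theta u_1$ lies below $\theta(t+1)^{-m/2}u_1(x/\sqrt{t+1})$. By Theorem \ref{thm1.1}, it has a limit profile in $S_{\alpha^*}$ which lies below $\theta u_1$. Hence $u \leq \theta u_1$. Since $u_1 \geq c(1+r)^{-m}$, (\ref{eq1.4}) gives $T > 0$ such that
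$$
	w^{\alpha^*}(x, T) \leq \frac{1+\theta}{2}\,T^{-m/2}u_1(x/\sqrt{T}) \quad \mbox{for} \ x \in \R^N.
$$
For $\alpha$ slightly larger than $\alpha^*$, the solution $w^{\alpha}$ exists on $[0, T]$ and satisfies
$$
	(w^{\alpha} - w^{\alpha^*})(\cdot, T) \leq C(\alpha-\alpha^*)e^{T\Delta}\varphi \leq C'(\alpha-\alpha^*)(1+|x|)^{-m}.
$$
Thus $w^{\alpha}(x, T) \leq T^{-m/2}u_1(x/\sqrt{T})$ for some $\alpha > \alpha^*$. By comparison $w^{\alpha}$ is global, which contradicts the definition of $\alpha^*$.
\end{proof}


\end{document}
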